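\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vk}{{\mathbf k}}
\newcommand{\Ain}{A_{\rm in}}
\newcommand{\Aout}{A_{\rm out}}
\newcommand{\Ogw}{\Omega_{\rm gw}}
\newcommand{\Ovac}{\Omega_{\rm vac}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{An exact threshold for travelling primordial gravitational waves in MDR models, and a ceiling on their amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which primordial modes remain travelling waves in the presence of a modified dispersion relation (MDR), and how much energy they can carry. We use neither sudden matching nor a constant equation of state. Let $k_T$ be the comoving Hubble rate at the time when $H$ equals the deformation scale. For scale-invariant and moderately red MDRs, and for every non-inflationary history obeying the MDR horizon condition, a mode with $k>k_T$ acquires at most $k_T^2/(k^2-k_T^2)$ quanta from the vacuum. The threshold is exact, since no history-independent bound exists below it. Modes far below it are proved to form standing waves, including a blue-spectrum case previously thought to be an exception. A PeV deformation scale is not needed to bring $k_T$ into the range of interferometers: with an early matter era, $10^{13}$ GeV is enough. However, if the MDR mechanism produced the scalar perturbations, then for any initial graviton state the travelling waves below frequency $f$ carry a fraction of at most about $10^{-41}(f/100\,{\rm Hz})^4$ of the critical density. They therefore cannot serve as a signature of these models at interferometers.
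\end{abstract}

\maketitle

\section{Introduction}

A modified dispersion relation (MDR) of the form
\be
E^2=p^2\left(1+(\lambda p)^{2\gamma}\right)
\label{MDR}
\ee
lets cosmological perturbations leave the horizon in a decelerating universe. For $\gamma=2$, the value selected by Ho\v{r}ava-Lifshitz gravity \cite{Horava}, their vacuum spectrum is scale invariant \cite{Magueijo,Mukohyama,AAGM}. The scalar modes later return as standing waves, as the acoustic peaks of the Cosmic Microwave Background (CMB) require \cite{GMpheno}.

Gubitosi and Magueijo identified two ways in which tensor modes might instead survive as travelling waves. The first requires a blue spectrum, $\gamma>2$, together with an equation of state $w=1$ during the MDR phase \cite{GMblue}. The second applies to modes too short ever to leave the horizon \cite{GMlife}. By comparing the time of horizon exit with the end of the MDR phase, they estimated that this happens above
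\be
k\simeq\left(\frac{H_0\sqrt{\Omega_{r,0}}}{\lambda}\right)^{1/2}
\left|\frac{m-1}{m}\right|^{1/4},
\label{old}
\ee
where $m=2/(1+3w)$.\footnote{We set $a=1$ today and use natural units, with $M_P=2.4\times10^{27}$ eV, $H_0=1.44\times10^{-33}$ eV, $\Omega_{r,0}=9\times10^{-5}$ and $\rho_c=3M_P^2H_0^2$.} They concluded that ground-based interferometers probe such modes only if the tensor deformation scale is as low as a PeV, and that travelling waves could then distinguish MDR models from inflation. The underlying requirement for horizon exit, $H\gg\lambda^{-1}$, also appears in \cite{Bianco}.

That analysis leaves three questions open. The estimate (\ref{old}) rests on sudden transitions and degenerates for radiation, $m=1$, so it is not known whether there is a true threshold. It refers to one type of history, with constant $w$ until the mode leaves the MDR phase and standard cosmology afterwards. Finally, the amplitude of the travelling waves was deferred to future work.

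Related results do not answer these questions. The relic spectrum of \cite{Koh} assumes a de Sitter stage. The general bounds on Bogoliubov coefficients of Visser and Boonserm \cite{Visser,BV1,BV2} are integrals over a given history, involving trial functions. Ageeva and Stepanov \cite{AS} recently found a sharp history-independent lower bound on graviton production, but it concerns a moment of the spectrum, for contraction and re-expansion in general relativity. It is also known that interferometers would find the phase coherence of a background very hard to measure \cite{AFP,MCP}. That says nothing about how much power is emitted as travelling waves in the first place.

In this paper we answer all three. We derive mode-by-mode upper and lower bounds on squeezing with optimal constants. They lead to an exact threshold, Eq.~(\ref{main}), valid for time-dependent $w$, and to a converse, Eqs.~(\ref{red}) and (\ref{blue}). The PeV requirement turns out to be a property of the assumed history. We then obtain a ceiling on the energy in travelling waves, Eq.~(\ref{ceiling}), which holds for any initial graviton state and lies more than twenty orders of magnitude below present sensitivities.

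We keep the framework of \cite{GMlife}: linear, source-free perturbations on a flat background obeying the usual Friedmann equation. This framework involves super-Planckian densities when the CMB modes leave the horizon \cite{GK,GMlife}, a difficulty that we do not address.

The paper is organized as follows. In Section \ref{sec:waves} we quantify the travelling content of a mode. In Section \ref{sec:bounds} we bound its squeezing for a general dispersion relation. In Section \ref{sec:threshold} we specialize to (\ref{MDR}), establish the threshold and locate it. Section \ref{sec:amplitude} deals with the amplitude, and a final Section discusses the scope of the results.

\section{Travelling and standing waves in MDR models}\label{sec:waves}

Each canonically normalized tensor polarization obeys
\be
\ddot h+3H\dot h+E(p)^2h=0,\qquad p=k/a ,
\label{eom}
\ee
with dots denoting cosmic time derivatives. This is the equation of \cite{GMlife} for $v=ah$, where it is used for scalar modes too. Until Section \ref{sec:amplitude}, $\lambda$ and $\gamma$ refer to whichever sector is being considered, and $c=E/p$. We allow $w$ to be any piecewise continuous function of time.

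It is convenient to work in the rainbow frame \cite{rainbow,GMblue}, taking the phase $\theta=\int E\,dt$ as time. From now on a prime denotes $d/d\theta$. With $Z=a^3E$, Eq.~(\ref{eom}) reads $h''+2gh'+h=0$, where
\be
g=\frac{Z'}{2Z}=\frac{H}{2E}\left(3-\frac{d\ln E}{d\ln p}\right).
\label{g}
\ee
For $E=p$ this is $aH/k$. We will see that $|g|=1$ is the appropriate definition of the horizon for our problem. In terms of
\be
X=\sqrt{Z/2}\,(h-h'),\qquad Y=\sqrt{Z/2}\,(h+h'),
\ee
the equation of motion becomes
\be
X'=(g+1)Y,\qquad Y'=(g-1)X .
\label{XY}
\ee
This system is real and traceless, so its propagator has unit determinant. For a real solution, $R^2=X^2+Y^2$ is the usual adiabatic invariant. It obeys $(R^2)'=4gXY$, and so
\be
|d\ln R^2|\le|d\ln Z| .
\label{crude}
\ee

To describe the state we introduce annihilation operators $b_\vk=\sqrt{Z/2}\,(h_\vk+ih'_\vk)$. In a homogeneous, isotropic and unpolarized state, which need not be pure or Gaussian,
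\be
\langle b^\dagger_\vk b_{\mathbf q}\rangle=n_k\,\delta(\vk-{\mathbf q}),\quad
\langle b_\vk b_{\mathbf q}\rangle=Q_k\,\delta(\vk+{\mathbf q}).
\ee
The correlation $Q$ between opposite directions signals standing waves \cite{GS,GMstanding}. With $P=n+1/2$, the power in the mode is
\be
Z\langle|h|^2\rangle=(P-|Q|)+2|Q|\cos^2\!\left(\tfrac12\arg Q\right).
\ee
Well inside the horizon $Q\propto e^{-2i\theta}$, so the first term is steady and the second is a standing wave. We therefore define the \emph{travelling fraction}
\be
\tau=1-|Q|/P .
\ee
The symmetrized covariance matrix of $(X,Y)$ has eigenvalues $P\pm|Q|$. Its determinant is preserved by (\ref{XY}), so that
\be
P^2-|Q|^2=\text{constant}.
\label{det}
\ee

Suppose that $g$ has bounded variation and tends to zero at early and late times. As shown below, $R$ then has limits $\Ain$ and $\Aout$. The squeezing parameter $r$ is given by
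\be
e^{r}=\max\,\Aout/\Ain ,
\ee
where the maximum is over real solutions. The minimum is $e^{-r}$, because the determinant is one. If initially $Q=0$, the eigenvalues of the covariance matrix get multiplied by $e^{\pm2r}$, and the final travelling fraction is
\be
\tau=1-\tanh 2r .
\label{tau}
\ee
For an initial vacuum we also have $n=\sinh^2r$.

\section{Sharp bounds on squeezing}\label{sec:bounds}

In this Section $E(p)$ is arbitrary. Our tool is a pair of quadratic forms of the kind used in the Sonin-P\'olya theorem \cite{Szego}. For $g>-1$ set
\be
\sigma=\frac{1-g}{1+g},\qquad I=Y^2+\sigma X^2,\qquad J=\frac{I}{\sigma},
\ee
with $J$ used only where $g<1$. On differentiating with (\ref{XY}) the terms in $XY$ cancel, leaving
\be
dI=X^2\,d\sigma,\qquad dJ=Y^2\,d(1/\sigma).
\label{IJ}
\ee
Both forms reduce to $R^2$ as $g\to0$. For $|g|<1$ we have $|d\ln I|\le|d\ln\sigma|$, which shows that $\Ain$ and $\Aout$ exist.

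We call a non-negative function \emph{single-humped} if it is non-decreasing up to some time and non-increasing afterwards.

\subsection{Modes that stay inside the horizon}

Let $\sup|g|<1$. Since $0\le\sigma X^2\le I$, Eq.~(\ref{IJ}) gives $d\ln I\le(d\ln\sigma)_+$, where the subscript denotes the positive part. The same holds across a jump of $g$, because $X$ and $Y$ are continuous. Now $\ln\sigma=-2\artanh g$ vanishes at both ends, so its total rise equals its total fall. Hence
\be
r\le\int\left(d\artanh g\right)_+ .
\label{TV}
\ee
This inequality is of the same type as those in \cite{Visser,BV1,BV2}. Its advantage here is that monotonicity alone suffices to evaluate it. For a single hump of height $g_*<1$,
\be
\tanh r\le g_* ,
\label{upper}
\ee
however long or irregular the hump may be.

The bound is optimal. For constant $g$ over an interval of length $\ell$, the propagator of (\ref{XY}) is
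\be
\begin{pmatrix}\cos\omega\ell&\sigma^{-1/2}\sin\omega\ell\\
-\sigma^{1/2}\sin\omega\ell&\cos\omega\ell\end{pmatrix},
\quad \omega=\sqrt{1-g^2}.
\label{box}
\ee
A rectangular hump with $\omega\ell=\pi/2$ has $e^r=\sigma^{-1/2}$, which saturates (\ref{upper}). Such step profiles are limits of continuous ones.

\subsection{Modes that leave the horizon}\label{sec:leave}

A lower bound is more delicate, because the squeezing acquired at one stage can be undone at another. Let $g$ be continuous and single-humped with $g_*>1$, and let $\theta_1$ and $\theta_2$ be the first and last times at which $g=1$. We follow the solution with $(X,Y)=(1,0)$ at $\theta_1$ through three stages.

Before $\theta_1$, $1/\sigma$ is non-decreasing, and therefore so is $J$. Just before $\theta_1$, Eq.~(\ref{XY}) and the monotonicity of $g$ give
\be
|Y(\theta)|\le(1-g(\theta))\,(\theta_1-\theta)\max_{[\theta,\theta_1]}|X| .
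\ee
Thus $Y^2/\sigma\to0$ and $J\to1$ at $\theta_1$. It follows that $\Ain\le1$.

Between $\theta_1$ and $\theta_2$ both coefficients in (\ref{XY}) are non-negative. Every term of the time-ordered series for the propagator is then non-negative, and can only decrease if $g+1$ is replaced by $g-1$. The propagator is therefore bounded below, entry by entry, by
\be
K=\begin{pmatrix}\cosh S&\sinh S\\ \sinh S&\cosh S\end{pmatrix},
\quad S=\int_{\theta_1}^{\theta_2}(g-1)\,d\theta .
\label{K}
\ee
In particular $Y(\theta_2)\ge\sinh S$.

After $\theta_2$, $\sigma$ is non-decreasing, and therefore so is $I$. Since $I=Y^2$ at $\theta_2$, we find $\Aout\ge\sinh S$. Altogether,
\be
e^{r}\ge\sinh S .
\label{lower}
\ee

This bound is also optimal, for every $S$ with $\sinh S\ge1$. A tall narrow spike of area $S$ has propagator $K$ in the limit. Place on each side of it a shoulder with $g=1-\epsilon$ and length $\ell=\pi/\omega-\frac12\coth S$. By (\ref{box}), as $\epsilon\to0$ the propagator of each shoulder tends to $-T$, where
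\be
T=\begin{pmatrix}1&-\coth S\\0&1\end{pmatrix}.
\ee
The total propagator tends to
\be
TKT=\begin{pmatrix}0&-1/\sinh S\\ \sinh S&0\end{pmatrix},
\ee
which saturates (\ref{lower}). For $\sinh S=1$ this mode leaves the horizon and returns with arbitrarily little squeezing. Horizon exit alone, the criterion behind (\ref{old}), thus guarantees no squeezing at all.

\section{The threshold for a general expansion history}\label{sec:threshold}

We now adopt (\ref{MDR}), with $\gamma\ge4/3$, and define
\be
x=\frac{a}{\lambda k},\qquad u=x^{-2\gamma},\qquad \delta=1-\frac{\gamma}{2}.
\ee
The mode is in its MDR phase for $x<1$. We have $c=\sqrt{1+u}$ and $Z=Z_0x^2c$, with $Z_0=\lambda^2k^3$.

We call a history \emph{admissible} if $H/E\to0$ at early and late times,\footnote{We disregard the present acceleration. By (\ref{TV}), its effect on $r$ is at most of order $H_0/k$ for $k\gg H_0$.} and
\begin{align}
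-\tfrac13\le w&\le1 &&\text{at all times},\nonumber\\
w&\le\tfrac{2\gamma-1}{3} &&\text{for }x<1 .
\label{admissible}
\end{align}
The second line is the MDR horizon condition of \cite{GMlife}, and follows from the first if $\gamma\ge2$. Within these limits $w$ may jump, or oscillate in resonance with the mode.

For such histories $g$ need not be single-humped. However, it factorizes as $g=BG$, with
\be
B=\frac{H}{p\,\max(1,\sqrt u)},\quad
G=\max(1,\sqrt u)\,\frac{1+\delta u}{(1+u)^{3/2}} .
\ee
The slope $d\ln B/d\ln x$ is $\gamma-(1+3w)/2\ge0$ for $x<1$, and $-(1+3w)/2\le0$ for $x>1$. So $B$ is single-humped, with height
\be
\mu=\lambda H\big|_{a=\lambda k}.
\ee
The derivative $dG/du$ has the sign of $1+(3\delta-2)u$ for $u>1$, and of $\delta(2-u)-3$ for $u<1$. Both are negative, since $\delta\le1/3$. So $G$ increases with time, from $\delta$ to $1$.

Finally we define
\be
k_T=aH\big|_{H=1/\lambda}.
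\label{kT}
\ee
Then $\mu=1$ for $k=k_T$. Since $\mu=(aH)_{a=\lambda k}/k$ and $aH$ is non-increasing, we have $\mu\le k_T/k$ for $k>k_T$, and $\mu\ge k_T/k$ for $k<k_T$.

\subsection{Travelling waves above the threshold}

Let $\mu<1$, and consider first the times at which $G\ge0$. Let $\hat B$ equal $B$ before the peak of $B$, and $\mu$ after it. Before the peak $g=\hat BG$. After it $dB\le0$, so
\be
d\artanh g\le\frac{B\,dG}{1-B^2G^2}\le d\artanh(\hat BG).
\ee
The function $\artanh(\hat BG)$ is non-decreasing and lies between $0$ and $\artanh\mu$. These times therefore contribute at most $\artanh\mu$ to (\ref{TV}).

If $\gamma>2$ there is also an initial interval with $G<0$. The same argument applies there to $|g|$ with time reversed, and $|G|\le|\delta|$. Hence
\be
r\le\artanh\mu+\artanh\left[\left(\tfrac{\gamma}{2}-1\right)_+\mu\right],
\label{rmu}
\ee
whenever both arguments are below one. By (\ref{tau}), modes with $k\gg k_T$ are travelling waves, uniformly over admissible histories.

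For $4/3\le\gamma\le2$ the second term is absent, and $\tanh r\le\mu\le k_T/k$. Starting from the vacuum, every mode with $k>k_T$ then ends up with
\be
\boxed{\;n_k\le\frac{k_T^2}{k^2-k_T^2},\qquad
\tau_k\ge\frac{(k-k_T)^2}{k^2+k_T^2}\;}
\label{main}
\ee
for every admissible history.

No bound of this kind holds for any $k<k_T$. To see this, let $w=-1/3$ from $x=1$ to some large $x=L$, with radiation afterwards. Then $\mu=k_T/k>1$. Up to $x=L$ the function $g$ is non-decreasing. Beyond it $d\ln g/d\ln x\le-1+3\gamma u<0$. So $g$ is single-humped, and (\ref{lower}) applies with
\be
S=\frac12\int_{g>1}\left(1-\frac1g\right)d\ln Z .
\ee
As $g\to\mu$ for $1\ll x<L$, this diverges with $L$. The occupation number can be made arbitrarily large, and $\tau$ arbitrarily small. In this sense (\ref{kT}) is the exact threshold, with no undetermined factor of order one.

The proof of (\ref{rmu}) used only that $B$ is single-humped and $G$ increasing. It therefore also applies if $B$ is set to zero before or after some time, so that $R$ is constant there. We will use this twice below.

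\subsection{Standing waves below the threshold}

We now show that modes with $\mu\gg1$ are strongly squeezed. We take $4/3\le\gamma\le3$ and $\mu\ge6$. Let $m\ge1/2$ be any constant such that $(1+3w)/2\le1/m$ for $x>1$. The choice $m=1/2$ is always allowed, and $m=1$ is allowed if $w\le1/3$ after the MDR phase.

For $x\ge1$ we have $u\le1$, and since $\delta\ge-1/2$,
\begin{align}
\frac1G&\le\frac{(1+u)^{3/2}}{1-u/2}<1+5u,\label{G1}\\
\frac{d\ln G}{d\ln x}&=\gamma u\left(\frac{3}{c^2}-\frac{2\delta}{1+\delta u}\right)\le\frac{5\gamma u}{c}.
\label{G2}
\end{align}
The first line follows from convexity in $u$, and the second from $3/c+2c\le5$ for $1\le c\le\sqrt2$.

Consider a solution with $X,Y\ge0$ and $R=1$ at $x=1$. From $B\ge\mu x^{-1/m}$, Eq.~(\ref{G1}) and $x^{1/m}u\le1$, we get $g>\mu/(x^{1/m}+5)$. So $g>1$ at least until $x_m=(\mu-5)^m$. The phase accumulated by then is
\begin{align}
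\Delta\theta=\int_1^{x_m}\frac{c}{B}\frac{dx}{x}
&\le\frac1\mu\int_1^{x_m}x^{1/m}\left(1+\frac u2\right)\frac{dx}{x}\nonumber\\
&\le\frac{m(\mu-6)+3/4}{\mu}<m ,
\end{align}
where we used $x^{1/m}u\le x^{-2/3}$. The integral $S_m$ of $g-1$ over this stretch thus satisfies
\be
e^{2S_m}=\frac{Z(x_m)}{Z(1)}\,e^{-2\Delta\theta}
\ge\frac1{\sqrt2}\left(\frac{\mu-5}{e}\right)^{2m}.
\ee
By the comparison leading to (\ref{K}), when $g$ first returns to $1$ we have $I=Y^2\ge\sinh^2S_m$.

Afterwards $I$ can decrease whenever $g$ rises, but only by a bounded amount. Since $B$ is non-increasing, $dg\le g\,d\ln G$, and
\be
dI=-\frac{2X^2\,dg}{(1+g)^2}\ge-\frac12X^2\,d\ln G .
\ee
Equation (\ref{crude}) gives $X^2\le x^2c/\sqrt2$. With (\ref{G2}), the total loss is at most
\be
\frac{5\gamma}{2\sqrt2}\int_1^\infty x^{1-2\gamma}dx
=\frac{5\gamma}{4\sqrt2\,(\gamma-1)}\le\frac5{\sqrt2}.
\ee
Using $\sinh^2S_m\ge e^{2S_m}/4-1/2$, we conclude that
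\be
\Aout^2\ge{\cal F}(\mu)\equiv\frac1{4\sqrt2}\left(\frac{\mu-5}{e}\right)^{2m}-5 .
\ee

It remains to bound $\Ain$. If $\gamma\le2$, then $g$ is non-negative and non-decreasing for $x<1$. The solution used in Section \ref{sec:leave} has $\Ain\le1$, and reaches $x=1$ with $X\ge1$ and $Y\ge0$. Rescaling it to $R=1$ there can only reduce $\Ain$. Hence
\be
e^{2r}\ge{\cal F}(\mu),\qquad \tfrac43\le\gamma\le2 .
\label{red}
\ee

If $2<\gamma\le3$, let $x_-<1$ be a time at which $B=1/2$. There $E\le2\sqrt2H$. Also $a^3H$ is non-decreasing because $w\le1$, and it equals $\mu Z_0$ at $x=1$. Therefore $Z(x_-)\le2\sqrt2\,\mu Z_0$. For $x\le1$ the function $Z$ first falls and then rises, and it stays above $Z_0$. So (\ref{crude}) gives
\be
R^2(x_-)\le\frac{Z(x_-)}{Z_0}\,\frac{Z(1)}{Z_0}\le4\mu .
\ee
For times before $x_-$ we use (\ref{rmu}) with $\mu$ replaced by $1/2$. It allows $R^2$ to change by a factor of at most $3\times\frac53=5$. Thus $\Ain^2\le20\mu$, and
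\be
e^{2r}\ge\frac{{\cal F}(\mu)}{20\,\mu},\qquad 2<\gamma\le3 .
\label{blue}
\ee

Since $\tau\le2e^{-4r}$, modes with $k\ll k_T$ form standing waves for every admissible history if $\gamma\le2$, and whenever $m>1/2$ if $2<\gamma\le3$. The second case includes $w=1$ in the MDR phase followed by radiation, for which (\ref{blue}) grows linearly in $\mu$. This is the history for which a scaling argument in \cite{GMblue} predicted travelling waves. For $2<\gamma\le3$ that prediction does not hold.

For scalar CMB modes, the value $\lambda^{-1}\simeq7\times10^{23}$ eV and the standard history used in \cite{GMlife} give $\mu>10^{44}$ and $m=1$. Then $\tau<10^{-170}$, confirming that they form standing waves.

The exponent in (\ref{red}) cannot be improved for $\gamma=2$. In that case $Z=Z_0\sqrt{1+x^4}$. Take $w$ constant from $x=1$ until $B=1/2$, which occurs at $x=(2\mu)^m$. Using (\ref{crude}) before this time and (\ref{rmu}) after it, we find
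\be
e^{2r}\le3\sqrt{1+(2\mu)^{4m}} .
\label{match}
\ee
So $e^{2r}$ lies between two multiples of $\mu^{2m}$ at large $\mu$.\footnote{The case $\gamma=2$, $w=1$ provides an independent check. The vacuum solution of (\ref{eom}) is the Bessel function $J_{-i\kappa}(k\eta)$, with $\eta$ the conformal time and $\kappa=1/(2\mu)$. Its late-time form gives $\tanh r=e^{-\pi/(2\mu)}$, so that $e^{2r}\simeq4\mu/\pi$ at large $\mu$. This satisfies (\ref{rmu}), (\ref{red}) and (\ref{match}).}

\subsection{Location of the threshold}

If radiation dominates from $H=1/\lambda$ until matter-radiation equality, then
\be
k_T=\left(H_0\sqrt{\Omega_{r,0}}/\lambda\right)^{1/2},
\ee
neglecting changes in the number of species. This is (\ref{old}) without its $m$-dependent factor, so nothing singular happens at $w=1/3$. For $\lambda^{-1}=1$ PeV the frequency $f_T=k_T/2\pi$ is about $30$ kHz.

The history before nucleosynthesis is not known, however. Suppose that an era with constant $m$ lasts from $H=1/\lambda$ until reheating, at which time $H=H_{\rm rh}$ and $aH=2\pi f_{\rm rh}$. In this era $aH\propto H^{1/(1+m)}$, so
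\be
f_T=f_{\rm rh}\,(\lambda H_{\rm rh})^{-1/(1+m)} .
\ee
Reheating at $10$ MeV gives $H_{\rm rh}\simeq4\times10^{-14}$ eV and $f_{\rm rh}\simeq2\times10^{-10}$ Hz. For $\lambda^{-1}=10^{13}$ GeV we obtain
\be
f_T\simeq
\begin{cases}
10^{8}\ {\rm Hz}, & w=1/3,\\
10^{2}\ {\rm Hz}, & w=0,\\
2\times10^{-3}\ {\rm Hz}, & w=-1/6 .
\end{cases}
\ee
All three histories are admissible. Travelling modes can therefore fall in the band of ground-based, or even space-based, interferometers with a deformation scale seven orders of magnitude above the PeV, and within two orders of magnitude of the scalar one.

\section{Amplitude of the travelling waves}\label{sec:amplitude}

Summing over polarizations, the energy density of gravitons inside the horizon is
\be
\rho_{\rm gw}=\frac{1}{\pi^2a^3}\int dk\,k^2E\,n_k .
\label{rho}
\ee
Today $E=k$ at the frequencies of interest, so the fraction of the critical density per logarithmic interval is $\Ogw=2n_k\Ovac$, with
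\be
\Ovac(k)=\frac{k^4}{2\pi^2\rho_c}\simeq4\times10^{-41}\left(\frac{f}{100\,{\rm Hz}}\right)^4 .
\ee

For an initial vacuum, $\gamma=2$ and constant $m$, we have $\mu=(k_T/k)^{1+1/m}$. Equations (\ref{red}) and (\ref{match}) then show that, for $k\ll k_T$, $\Ogw$ lies within constant factors of $\Ovac(k_T)(k/k_T)^{2-2m}$. In the PeV scenario this is a plateau at about $10^{-31}$. The travelling modes lie beyond its end, where $n_k\lesssim1$, just as for the highest-frequency relic gravitons of general relativity \cite{Giovannini}.

This does not yet settle the matter. A thermal or otherwise excited initial state with $Q=0$ has the same travelling fraction (\ref{tau}) as the vacuum, and an arbitrarily larger amplitude. There is no inflation to dilute it. We now show that the MDR mechanism itself excludes such states. The argument adapts the back-reaction constraint on excited states in inflation \cite{Tanaka,Starobinsky}. It works because the energy density of MDR quanta grows very quickly towards the past, as $a^{-6}$ for $\gamma=2$ \cite{MNTY}.

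We drop the form (\ref{MDR}) and the conditions (\ref{admissible}). Let $a_*$ be the scale factor when the scalar pivot mode $k_*=0.05\,{\rm Mpc}^{-1}\simeq3.2\times10^{-31}$ eV leaves its horizon. Let $c_*$ be its speed at that time, so that $H_*=c_*k_*/a_*$. We define
\be
A_*=\frac{k_*^2}{4\pi^2a_*^2M_P^2c_*}.
\label{Astar}
\ee
Up to a factor of order one, this is the MDR prediction for the scalar amplitude \cite{AAGM,GMlife}, so $A_*\simeq2\times10^{-9}$. Consider tensor modes in a band $k_*\le k_1<k<k_2$. We make two assumptions about them at $a=a_*$:
\begin{itemize}
\item Their speed $c_T$ is at least $c_*$. This holds if $c_T$ is non-decreasing in $p$ and the tensor-to-scalar ratio, which is $c_*/c_T$ at the pivot in the normalization of \cite{GMlife}, is below one.
\item Their energy density does not exceed the total, $3M_P^2H_*^2$.
\end{itemize}

Let $n^*_k$ be their occupation numbers at that time. With (\ref{rho}), the two assumptions give
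\be
\frac{c_*}{\pi^2a_*^4}\int_{k_1}^{k_2}dk\,k^3n^*_k\le\frac{3M_P^2c_*^2k_*^2}{a_*^2}.
\ee
The unknowns $a_*$ and $c_*$ enter only through the product $a_*^2c_*$, which is fixed by (\ref{Astar}). Thus
\be
\int_{k_1}^{k_2}2n^*_k\,\Ovac(k)\,\frac{dk}{k}\le\frac{3}{2A_*}\,\Ovac(k_*).
\label{nohair}
\ee

We carry this to the present with the conservation law (\ref{det}). Whatever happens to the background in between, the values of $n$, $P$ and $\tau$ today satisfy
\be
n\sqrt{\tau(2-\tau)}\le P\sqrt{\tau(2-\tau)}=\sqrt{P^2-|Q|^2}\le n^*+\tfrac12 .
\ee
Multiplying by $2\Ovac$, integrating and using (\ref{nohair}), we arrive at
\be
\boxed{\int_{k_1}^{k_2}\!\!\sqrt{\tau(2-\tau)}\,\Ogw\frac{dk}{k}
\le\frac{\Ovac(k_2)}{4}+\frac{3\,\Ovac(k_*)}{2A_*}}
\label{ceiling}
\ee
Numerically, the right-hand side is
\be
10^{-41}\left(\frac{f_2}{100\,{\rm Hz}}\right)^4+10^{-104}.
\ee
It contains no reference to $\lambda$, $\gamma$, $w$ or the initial graviton state. The second term is all that an excited state can add. It is so small that factors of order one in $A_*$, or in the two assumptions, are irrelevant. The coefficient of the first term is optimal, since for a strongly squeezed vacuum the integrand tends to $\Ovac$.

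Because $\tau\le\sqrt{\tau(2-\tau)}$, the energy in travelling waves, $\int\tau\,\Ogw\,dk/k$, obeys the same ceiling. It is at most about $10^{-49}$ below $1$ Hz, and $10^{-33}$ below $10$ kHz. For comparison, ground-based limits on a stochastic background are a few times $10^{-9}$ \cite{LVK}.

Equation (\ref{ceiling}) also constrains any background that is detected. If $\Ogw\ge10^{-17}$ over one e-fold below $1$ Hz, the average of $\sqrt\tau$ over that band is at most about $10^{-32}$. An observable MDR background is produced as an essentially perfect standing wave.

\section{Conclusions}

We have replaced the horizon-exit estimate of \cite{GMlife} by bounds that follow from the full mode equation. For $4/3\le\gamma\le2$ there is an exact threshold, $k_T=aH$ evaluated at $H=1/\lambda$. Above it no admissible history can produce more than $k_T^2/(k^2-k_T^2)$ quanta, and below it there is no such limit. Far below it standing waves are guaranteed. Both asymptotic statements extend to $2<\gamma\le3$ when $m>1/2$, which removes the exceptional case $w=1$ of \cite{GMblue} in that range.

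These results change the prospects for travelling waves in two ways. Such modes can occur at interferometer frequencies without a low quantum gravity scale. But their energy is bounded by (\ref{ceiling}), whatever the tensor deformation scale, the expansion history or the initial state. The obstacle to observing them is their amplitude, and lowering the deformation scale does not remove it.

The results have definite limits. The constants in (\ref{upper}) and (\ref{lower}) are optimal among single-humped profiles, but we have not optimized those in (\ref{red}) and (\ref{blue}), nor the size of the bounds in (\ref{main}) away from $k_T$. We have not proved that standing waves form below threshold when $\gamma$ is outside $[4/3,3]$, when $w>1$, or when $\gamma>2$ and $w=1$ persists after the MDR phase. The ceiling (\ref{ceiling}) covers those cases as well.

The ceiling does rely on linear, source-free evolution on a homogeneous background. Travelling waves of larger amplitude can be generated by later sources, by a non-unitary creation of modes \cite{CM}, or by the scrambling of phases in the inhomogeneous universe \cite{MCP}. None of these is specific to modified dispersion. If a travelling background is observed, it will point to physics of that kind and will not be evidence for an MDR.

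\end{document}
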